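\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\CT}{{\rm C^\infty_c}}
\newcommand{\Syms}{{\rm S^{-\infty}}}
\newcommand{\Symsl}{{\rm S^{-\infty}_{la}}}
\newcommand{\Lb}{{\rm L}^{-\infty}_b}
\newcommand{\dbar}{{\,\mathchar'26\mkern-12mu d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Kernels on prehomogeneous vector spaces]{Kernels of convolution operators on prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rapidly decreasing function on the group of a real prehomogeneous vector space, and $\pi(f)$ the corresponding convolution operator. Ramacher showed that $\pi(f)$ is smoothing away from the singular set. When this set is a hypersurface $\{p=0\}$ satisfying a transitivity condition, he also showed that $\pi(f)$ is a totally characteristic pseudodifferential operator along its regular part. We give a short proof of both theorems by writing down the kernel. Locally in $m$ it equals $|p(m)|^{-1}K(m,p(y)/p(m),y)$, where $K(m,s,y)$ is an ordinary Schwartz function that vanishes for $s\leq 0$. The construction uses the implicit function theorem and the invariance of Haar measure, and needs no integration by parts on the group.
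\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(G_\C,\rho,V_\C)$ be a prehomogeneous vector space over $\R$ with singular set $S_\C$. Write $V$ and $S$ for the real points of $V_\C$ and $S_\C$, and $G$ for the identity component of $G_\R$. A rapidly decreasing function $f$ on $G$ acts on bounded continuous functions on $V$ by
\begin{equation}\label{eq:pi}
\pi(f)u(m)=\int_G f(g)\,u(g^{-1}m)\,dg .
\end{equation}
Since the action is not transitive, the kernel of $\pi(f)$ can be singular, and its singularities must be understood before a trace can be defined. They were described by Ramacher \cite{R}. His structure theorem \cite[Theorem 2]{R} says that $\pi(f)$ has a symbol of order $-\infty$ over $V-S$. His main theorem \cite[Theorem 4]{R} concerns reductive groups for which $S$ is the zero set of an irreducible relative invariant $p$. Under a transitivity assumption, it says that along the regular part of $S$ the operator $\pi(f)$ is totally characteristic of order $-\infty$ in the sense of Melrose \cite{M}.

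The proof in \cite{R} estimates the symbol as an oscillatory integral over $G$. A matrix of derivatives of the phase is inverted, and its inverse is extended to the symmetric algebra. An induction then converts powers of the covariable into derivatives along $G$, and these are integrated by parts, with growth bounds on the coefficients at each stage. Lacunarity is obtained from a separate study of the distribution kernel. The same method was later applied to Oshima compactifications \cite{PR1,PR2} and, with the help of a local structure theorem, to wonderful varieties \cite{CPR}.

In this paper we construct the kernel instead. If $\tau\in G$ carries a point $z$ to $m$, the substitution $g\to\tau g$ replaces $m$ by $z$ in \eqref{eq:pi}. Averaging over $z$ turns \eqref{eq:pi} into an integral operator. Near $S$ we average over those $z$ close to $m$ for which $p(z)/p(m)$ is close to $1$, and find
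\begin{equation}\label{eq:kernel}
\pi(f)u(m)=\frac1{|p(m)|}\int_V K\Big(m,\frac{p(y)}{p(m)},y\Big)\,u(y)\,dy .
\end{equation}
The point is that $G$ acts \emph{linearly} on the pair $(s,y)=(p(y)/p(m),y)$, and preserves the sign of $s$. So $K$ is a rapidly convergent superposition of linear transforms of bump functions supported in $s>0$. It is therefore a Schwartz function vanishing for $s\leq0$, and these two properties are the symbol estimate and the lacunary condition. Both theorems are proved under the hypotheses of \cite{R}, and no result of that paper is used. The cut-off in the formula for the symbol in \cite{R} needs a correction. We take it in the form adopted in \cite{PR2}, and explain this in Remark \ref{rem:cutoff}.

Several ingredients are well known. The variable $s$ is Melrose's projective coordinate. The averaging is a way of integrating along the fibres of a submersion, as in Harish-Chandra's submersion principle \cite{HC}. For compactly supported functions, fibre integration underlies the convolution algebras of Androulidakis and Skandalis \cite{AS}, and the passage from a group to a groupoid in \cite{Mo,BHY}. For Schwartz densities on Nash manifolds there is a general push-forward theorem \cite[Appendix B]{AG}. We use none of these results, because linearity of the action reduces the question of decay to the elementary Lemma \ref{lem:schwartz}.

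\section{Prehomogeneous vector spaces and rapidly decreasing functions}

We identify $V$ and its dual with $\R^n$, write $gm$ for $\rho(g)m$ and $\det g$ for $\det\rho(g)$, and denote by $\g$ the Lie algebra of $G$. The complement of $S_\C$ is an open orbit, so the complexification of the map $\g\ni X\mapsto Xm$ is onto when $m\in V-S$. Hence
\begin{equation}\label{eq:open}
\g m=V,\qquad m\in V-S .
\end{equation}
Let $dg$ be a left Haar measure, and $|g|$ the distance from $g$ to $e$ in a left invariant Riemannian metric on $G$. Let $dL$ be the action of the enveloping algebra $\mathfrak U$ derived from left translations.

\begin{definition}
A smooth function $f$ on $G$ is \emph{rapidly decreasing}, written $f\in\Sch(G)$, if $dL(X)f(g)=O(e^{-c|g|})$ for all $X\in\mathfrak U$ and all $c>0$.
\end{definition}

We need three standard facts.
\begin{itemize}
\item[(a)] In a continuous finite dimensional representation of $G$, the norms of $g$ and $g^{-1}$ are $O(e^{c|g|})$ for some $c$.
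\item[(b)] The function $e^{-c|g|}$ is integrable for large $c$.
\item[(c)] If $f\in\Sch(G)$, each derivative of $h\mapsto f(hg)$ is $O(e^{-c|g|})$ for every $c$, uniformly for $h$ in a compact set.
\end{itemize}
Indeed, the closed unit ball $B$ is compact, and subdividing a geodesic shows that $|g|\leq k$ implies $g\in B^k$ for integers $k\geq1$. This gives (a). If $F$ is a finite set with $B^2\subset FB$, then $B^k\subset F^{k-1}B$, which gives (b). For (c), note that the $dL(X)$ span the differential operators on $G$ over the smooth functions and commute with right translations, and that $|hg|\geq|g|-|h|$.

\section{Review of totally characteristic operators}

We recall the definitions from \cite{M}, see also \cite[Section 18.3]{H}. For $O\subset\R^n$ open, $\Syms(O\times\R^n)$ consists of the smooth functions $a(x,\xi)$ all of whose derivatives decrease rapidly in $\xi$, locally uniformly in $x$. Since the Fourier transform preserves the Schwartz space, this class is stable under Fourier transformation in the second variable. It is also stable under multiplication by $e^{i\lambda(x)\cdot\xi}$, for $\lambda:O\to\R^n$ smooth. A symbol $\tilde a\in\Syms$ is \emph{lacunary}, written $\tilde a\in\Symsl$, if
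\begin{equation}\label{eq:lac}
\int e^{i(1-t)\xi_1}\,\tilde a(x,\xi)\,d\xi_1=0\qquad\text{for }t<0 .
\end{equation}
Write $x=(x_1,x')$, $T_x\xi=(x_1\xi_1,\xi')$ and $\dbar\xi=(2\pi)^{-n}d\xi$. To a lacunary symbol one associates the operator
\begin{equation}\label{eq:op}
\mathrm{Op}_b(\tilde a)u(x)=\int\!\!\int e^{i(x-y)\cdot\xi}\,\tilde a(x,T_x\xi)\,u(y)\,dy\dbar\xi,\qquad u\in\CT(\R^n),
\end{equation}
where the integration in $y$ is performed first. By \eqref{eq:lac}, its values on $x_1\geq0$ depend only on the restriction of $u$ to that half space. An operator on a manifold with boundary is \emph{totally characteristic of order $-\infty$}, or of class $\Lb$, if in boundary charts it takes the form \eqref{eq:op} after multiplication on both sides by test functions. The charts need not be connected, so that the condition also controls the kernel away from the diagonal. Operators of this class extend to distributions \cite{M}, and we shall only consider them on test functions.

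\section{The structure theorem}

In this section the prehomogeneous vector space is arbitrary. We fix $f\in\Sch(G)$ for the rest of the paper.

\begin{theorem}[Ramacher]\label{thm:1}
The function
\[
a_f(m,\xi)=e^{-im\cdot\xi}\int_G f(g)\,e^{i(g^{-1}m)\cdot\xi}\,dg
\]
belongs to $\Syms((V-S)\times\R^n)$, and
\[
\pi(f)u(m)=\int\!\!\int e^{i(m-y)\cdot\xi}\,a_f(m,\xi)\,u(y)\,dy\dbar\xi,\qquad u\in\CT(V).
\]
In particular, the kernel of $\pi(f)$ is smooth on $(V-S)\times V$.
\end{theorem}

The proof rests on two lemmas, which will serve again in the next section. The first produces a kernel, and the second estimates it.

\begin{lemma}\label{lem:average}
Let $m\in V$, and let $\beta\in\CT(V)$ have integral $1$. Suppose that $\tau:\supp\beta\to G$ is continuous and satisfies $\tau(z)z=m$. Then, for every bounded continuous function $u$,
\[
\pi(f)u(m)=\int_V\Big[\int_G\beta(gy)\,f(\tau(gy)g)\,|\det g|\,dg\Big]u(y)\,dy .
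\]
\end{lemma}

\begin{proof}
For $z\in\supp\beta$, the substitution $g\to\tau(z)g$ in \eqref{eq:pi} gives
\[
\pi(f)u(m)=\int_G f(\tau(z)g)\,u(g^{-1}z)\,dg .
\]
Multiply by $\beta(z)$, integrate over $z$, and put $z=gy$. Fubini's theorem applies, because the integral of the absolute value is at most $\|\beta\|_{1}\|f\|_{1}\|u\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:schwartz}
Let $E$ be a finite dimensional real representation of $G$. Let $\Omega\subset V\times E$ be open, $\tau:\Omega\to G$ smooth, and $b\in\CT(\Omega)$. Then
\begin{equation}\label{eq:K}
K(m,v)=\int_G b(m,gv)\,f(\tau(m,gv)g)\,|\det g|\,dg
\end{equation}
is a Schwartz function on $V\times E$. Here the integrand is zero if $(m,gv)\notin\Omega$.
\end{lemma}

\begin{proof}
The functions $F_g(m,v)=b(m,v)f(\tau(m,v)g)$ are supported in the fixed compact set $\supp b$. By (c), each of their derivatives is $O(e^{-c|g|})$ for every $c$. Passing from $F_g(m,v)$ to $F_g(m,gv)$ costs a power of $1+\|g\|$ in each derivative, and enlarges the support by a factor of at most $1+\|g^{-1}\|$. By (a), each Schwartz seminorm of the integrand in \eqref{eq:K} is therefore still $O(e^{-c|g|})$ for every $c$. By (b), we may differentiate under the integral sign, and all Schwartz seminorms of $K$ are finite.
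\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The formula for $\pi(f)u$ follows by inserting the Fourier inversion formula for $u$ into \eqref{eq:pi}. Let $m_0\in V-S$. By \eqref{eq:open} and the implicit function theorem, there is a smooth $G$-valued map $\tau$ on a neighbourhood $\Omega$ of $(m_0,m_0)$ with $\tau(m,z)z=m$. Choose $b(m,z)=\theta(m)\beta(z)$ in $\CT(\Omega)$, with $\theta=1$ near $m_0$ and $\int\beta=1$. By the two lemmas, with $E=V$, we have $\pi(f)u(m)=\int K(m,y)u(y)\,dy$ for $m$ near $m_0$, where $K$ is a Schwartz function. Taking $u(y)=e^{iy\cdot\xi}$ gives
\[
a_f(m,\xi)=e^{-im\cdot\xi}\int K(m,y)\,e^{iy\cdot\xi}\,dy,
\]
which is of class $\Syms$.
\end{proof}

\section{Totally characteristic operators along the singular set}

Now let $G_\C$ be reductive, and $S_\C$ an irreducible hypersurface. Then $S_\C$ is the zero set of an irreducible homogeneous polynomial $p$ with real coefficients, and
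\[
p(gm)=\chi(g)\,p(m)
\]
for a character $\chi$, see \cite{K}. As $G$ is connected, $\chi>0$ on $G$. If $m\in V-S$, then by \eqref{eq:open} there is an $X\in\g$ with $Xm=m$. Euler's identity shows that $dp(m)\neq0$ and $d\chi(X)=\deg p$. In particular, $d\chi\neq0$. Put $\g(p)=\ker d\chi$. The two assumptions of \cite{R} are as follows.

\begin{assumption}\label{as:1}
$S$ is an irreducible hypersurface in $V$.
\end{assumption}

Its singular locus is then $S^{\rm sing}=\{m\in S:dp(m)=0\}$.

\begin{assumption}\label{as:2}
At every $m\in V-S^{\rm sing}$, the fundamental vector fields of $\g(p)$ span the tangent space to the level set of $p$. That is, $\g(p)m=\ker dp(m)$.
\end{assumption}

By a \emph{chart} we mean a diffeomorphism $\kappa:W\to\tilde W\subset\R^n$ whose first component is $p$, where $W\subset V-S^{\rm sing}$ is open and possibly disconnected. We write
\[
\kappa(m)=(p(m),m'),\qquad J=|\det D\kappa|,\qquad \tilde W_\pm=\{x\in\tilde W:\pm x_1\geq0\}.
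\]
The charts of \cite{R} are of this kind, $m'$ being obtained from $m$ by deleting a coordinate $m_j$ with $\partial_jp\neq0$. If $V_i$ is a component of $V-S$, then $p$ has constant sign on $V_i$. So $\overline{V_i}-S^{\rm sing}$ is a manifold with boundary, with defining function $p$ or $-p$.

Given a chart and a function $\psi\in\CT(W)$, we put, for $x=\kappa(m)\in\tilde W$,
\begin{equation}\label{eq:symbol}
\tilde a_f(x,\xi)=e^{-i(1,x')\cdot\xi}\int_G f(g)\,\psi(g^{-1}m)\,e^{i(\chi(g^{-1}),\,(g^{-1}m)')\cdot\xi}\,dg .
\end{equation}
We can now state the main theorem.

\begin{theorem}[Ramacher]\label{thm:2}
Let Assumptions \ref{as:1} and \ref{as:2} hold. For every chart and every $\psi\in\CT(W)$ one has $\tilde a_f\in\Symsl(\tilde W\times\R^n)$, and
\begin{equation}\label{eq:local}
\pi(f)\big(\psi\cdot(u\circ\kappa)\big)\circ\kappa^{-1}=\mathrm{Op}_b(\tilde a_f)u,\qquad u\in\CT(\R^n).
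\end{equation}
In particular, if $\psi=1$ on an open set $U$, then $\pi(f)$ is given on $\CT(U)$ by $\mathrm{Op}_b(\tilde a_f)$ in the coordinates $\kappa$. In these coordinates $\pi(f)$ belongs to $\Lb(\tilde W_\pm)$, and hence $\pi(f)\in\Lb(\overline{V_i}-S^{\rm sing})$ for each $i$.
\end{theorem}

We first construct the kernel.

\begin{proposition}\label{prop:kernel}
Every $m_0\in V-S^{\rm sing}$ has a neighbourhood $W_0$ with the following property. There is a Schwartz function $K(m,s,y)$ on $V\times\R\times V$, vanishing for $s\leq0$, such that \eqref{eq:kernel} holds for all $m\in W_0-S$ and all bounded continuous $u$.
\end{proposition}

\begin{proof}
Take a chart $\kappa:W\to\tilde W$ around $m_0$. The map $h\mapsto(\chi(h^{-1}),(h^{-1}m_0)')$ is a submersion at $h=e$. Indeed, its differential maps $\g(p)$ onto $0\times\R^{n-1}$ by Assumption \ref{as:2}, and $d\chi\neq0$. The implicit function theorem gives a neighbourhood $\Omega=W_1\times I\times W_1$ of $(m_0,1,m_0)$, with $W_1\subset W$ and $I\subset(0,\infty)$, and a smooth map $\tau=\tau(m,s,z)$ from $\Omega$ to $G$ such that
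\[
\tau^{-1}m\in W,\qquad\chi(\tau^{-1})=s,\qquad(\tau^{-1}m)'=z' .
\]
Thus $\kappa(\tau^{-1}m)=(s\,p(m),z')$. Since $\kappa$ is injective,
\begin{equation}\label{eq:section}
\tau(m,s,z)\,z=m\qquad\text{whenever }p(z)=s\,p(m).
\end{equation}

Choose $\theta\in\CT(W_1)$ equal to $1$ near $m_0$, and $\varphi\in\CT(I\times\R^{n-1})$ of integral $1$. If $\varphi$ is supported close enough to $(1,m_0')$, there is a neighbourhood $W_0$ of $m_0$ such that $\theta=1$ both at $m$ and at $\kappa^{-1}(p(m)w_1,w')$ for all $m\in W_0$ and $w\in\supp\varphi$. Put
\[
b(m,s,z)=\theta(m)\,\theta(z)\,\varphi(s,z')\,J(z)\in\CT(\Omega).
\]
For $m\in W_0-S$, the substitution $w=(p(z)/p(m),z')$ shows that
\[
\beta(z)=|p(m)|^{-1}\,b\big(m,p(z)/p(m),z\big)
\]
has integral $\int\varphi=1$. By \eqref{eq:section}, Lemma \ref{lem:average} applies to $\beta$ and to $z\mapsto\tau(m,p(z)/p(m),z)$. Since $p(gy)=\chi(g)p(y)$, it yields \eqref{eq:kernel} with
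\[
K(m,s,y)=\int_G b(m,\chi(g)s,gy)\,f\big(\tau(m,\chi(g)s,gy)\,g\big)\,|\det g|\,dg .
\]
This is \eqref{eq:K} for the representation $g(s,y)=(\chi(g)s,gy)$ on $E=\R\oplus V$. So $K$ is a Schwartz function by Lemma \ref{lem:schwartz}. It vanishes for $s\leq0$, because $\chi>0$ and $I\subset(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $x=\kappa(m)$. Whenever $g^{-1}m\in W$, we have
\[
\kappa(g^{-1}m)=T_x\big(\chi(g^{-1}),(g^{-1}m)'\big).
\]
Inserting the Fourier inversion formula for $u$ into \eqref{eq:pi} therefore gives \eqref{eq:local}.

The assertion $\tilde a_f\in\Symsl$ is local in $x$, so we may let $m$ vary in a set $W_0\subset W$ as in Proposition \ref{prop:kernel}. For $x_1\neq0$, the integral in \eqref{eq:symbol} is the value at $m$ of $\pi(f)$ applied to $y\mapsto\psi(y)e^{i(p(y)/x_1,\,y')\cdot\xi}$. Using \eqref{eq:kernel} and substituting $y=\kappa^{-1}(T_xw)$, we obtain
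\begin{equation}\label{eq:FT}
\tilde a_f(x,\xi)=e^{-i(1,x')\cdot\xi}\int k(x,w)\,e^{iw\cdot\xi}\,dw,\qquad k(x,w)=H(x,w_1,T_xw),
\end{equation}
where
\[
H(x,s,v)=K\big(\kappa^{-1}(x),s,\kappa^{-1}(v)\big)\,(\psi/J)\big(\kappa^{-1}(v)\big)
\]
is extended by zero to $v\notin\tilde W$. The function $H$ is smooth and compactly supported in $v$, and all its derivatives decrease rapidly in $(s,v)$, locally uniformly in $x$. A derivative of $k$ is a finite sum of derivatives of $H$ times monomials in $x_1$ and $w_1$, and $|(w_1,T_xw)|\geq|w|$. Hence $k\in\Syms(\kappa(W_0)\times\R^n)$, the points with $x_1=0$ included. Both sides of \eqref{eq:FT} are thus continuous in $x$, so the identity also holds for $x_1=0$, and it shows that $\tilde a_f\in\Syms$. By Fourier inversion in the first variable,
\[
\int e^{i(1-t)\xi_1}\,\tilde a_f(x,\xi)\,d\xi_1=2\pi\int k(x,t,w')\,e^{i(w'-x')\cdot\xi'}\,dw' .
\]
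This vanishes for $t\leq0$, since $K$ vanishes for $s\leq0$. So $\tilde a_f$ is lacunary.

As $\psi$ was arbitrary, \eqref{eq:local} shows that $\pi(f)$ is of class $\Lb$ on $\tilde W_+$. Replacing $p$ by $-p$ gives the same on $\tilde W_-$.
\end{proof}

\begin{remark}\label{rem:cutoff}
In \cite{R}, the symbol \eqref{eq:symbol} is written with a cut-off $c(g)$, depending on $g$ alone, in place of $\psi(g^{-1}m)$, for $m$ in a small set $U$. Suppose that $cf\in\Sch(G)$, and that the sets $g^{-1}U$ with $g\in\supp c$ stay in a compact subset of $W$. That symbol is then \eqref{eq:symbol} for the function $cf$, with $\psi=1$ on this compact set, and Theorem \ref{thm:2} covers it.

In general, however, a cut-off with the properties required in \cite{R} does not exist. If the resulting operator is to be $\pi(f)$ for all $f$, then $c=1$ on the stabilizer of each point of $U$, as one sees by letting $f$ approach a Dirac measure. It is also required there that $\partial_jp\neq0$ on $gU$ for $g\in\supp c$. Now take $p=m_1m_2-m_3^2$ and $G_\C={\rm GL}(1,\C)\times{\rm SO}(p)$, and let $U$ contain $(1,0,0)$, so that $j=2$. The elements
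\[
g_t(m)=(m_1+2tm_3+t^2m_2,\ m_2,\ m_3+tm_2)
\]
of $G$ fix $(1,0,0)$, while $\partial_2p=m_1$ vanishes at $g_t(1,0,\varepsilon)$ for $t=-1/(2\varepsilon)$. This is why we use the cut-off $\psi(g^{-1}m)$, as is done in \cite[Section 2]{PR2}. The operator and the class to which it belongs are not affected.
\end{remark}

\begin{remark}
Reductivity and irreducibility served only to provide $p$ and to identify $S^{\rm sing}$. Proposition \ref{prop:kernel} also gives more than the local symbols do, since $y$ ranges over all of $V$ and may approach $S^{\rm sing}$ or infinity. On the diagonal, \eqref{eq:kernel} shows that the kernel of $\pi(f)$ equals $K(m,1,m)/|p(m)|$, with a numerator that is smooth on $V-S^{\rm sing}$. This is the fact from which the regularized trace of \cite{R} is built.
\end{remark}

\end{document}
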